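\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\PBs}{PBs}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Db}{\mathrm D^{\mathrm b}_{\mathrm{coh}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
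\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sC}{\mathscr C}
\newcommand{\sX}{\mathscr X}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Jbar}{\overline J}

\title[The range of indecomposability for Hilbert schemes]
{The range of semiorthogonal indecomposability for Hilbert schemes of points on locally planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a connected projective locally planar curve of arithmetic genus $g$, possibly reducible and non-reduced, over an algebraically closed field of any characteristic.
We prove that $\Perf(\Hilb^n(C))$ and $\Db(\Hilb^n(C))$ are semiorthogonally indecomposable if $1\le n\le g-1$ and every proper subcurve of $C$ has arithmetic genus at most $g-n$.
For reduced curves we prove the converse, with the single exception $n=1$, $\omega_C\simeq\cO_C$.
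Thus, for reduced $C$, these categories are indecomposable exactly when the dualizing sheaf of $\Hilb^n(C)$ is nef.
\end{abstract}

\maketitle

\section{Introduction}

How closely indecomposability of a derived category matches nefness of the canonical bundle is a basic question about semiorthogonal decompositions. The main tool for proving indecomposability is the criterion of Kawatani and Okawa \cite{KO}, which Lin \cite{Lin} strengthened by means of the paracanonical base locus
\[
\PBs|\omega_X|=\bigcap_{L\in\Pic^0(X)(k)}\Bs|\omega_X\otimes L|.
\]
Lin deduced that the $n$-th symmetric product of a smooth curve of genus $g$ has indecomposable derived category for $1\le n\le g-1$. Jiang and Lin \cite[Theorem~1.1]{JL} recently obtained the same range for the Hilbert scheme $C^{[n]}=\Hilb^n(C)$ of an \emph{integral} locally planar curve $C$.

In this paper we remove the integrality hypothesis, and we find the exact range for all reduced locally planar curves. We work over an algebraically closed field $k$ of any characteristic. A \emph{curve} is a nonempty projective Cohen--Macaulay $k$-scheme of pure dimension one. It is \emph{locally planar} if its Zariski tangent spaces have dimension at most two. A \emph{subcurve} is a closed subscheme which is itself a curve; it need not be reduced or connected. Write $p_a(D)=1-\chi(\cO_D)$. For a locally planar curve $C$ with $p_a(C)=g$, put
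\begin{equation}\label{eq:nu}
\nu(C):=g-\max\bigl(\{1\}\cup\{p_a(D): D\subsetneq C\text{ a subcurve}\}\bigr).
\end{equation}
We call a triangulated category \emph{indecomposable} if it has no nontrivial semiorthogonal decomposition.

\begin{theorem}\label{thm:main}
Let $C$ be a connected locally planar curve, possibly reducible and non-reduced. If $1\le n\le\nu(C)$, then $\Perf(C^{[n]})$ and $\Db(C^{[n]})$ are indecomposable.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $C$ be a connected reduced locally planar curve and let $n\ge1$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Perf(C^{[n]})$ is indecomposable;
\item $\Db(C^{[n]})$ is indecomposable;
\item $\omega_{C^{[n]}}$ is nef;
\item $\PBs|\omega_{C^{[n]}}|=\varnothing$;
\item either $n\le\nu(C)$, or $n=1$ and $\omega_C\simeq\cO_C$.
\end{enumerate}
Conditions \textup{(iii)--(v)} remain equivalent for every numerically connected locally planar curve, reduced or not, and in particular for every curve in $\bP^2$.
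\end{theorem}

Numerical connectedness is recalled in Section~\ref{sec:taut}. A version of Theorem~\ref{thm:main} for families is given in Theorem~\ref{thm:relative}.

An integral curve has $\nu(C)=g-1$, so Theorem~\ref{thm:main} contains the theorem of Jiang and Lin. For other curves the bound can be much smaller. If two smooth curves of genera $1\le g_1\le g_2$ meet in $\delta\geq1$ nodes, then $\nu(C)=g_1+\delta-1$, however large $g_2$ is. A plane curve of degree $d\ge4$ containing a line, with any multiplicity, has $\nu(C)=d-2$.

The proofs have two parts. For indecomposability, the argument of \cite{JL} presents $C^{[n]}$ as a projectivization over the compactified Jacobian. This is not available in general, since ideal sheaves on a reducible curve need not be simple. We use instead the formula
\[
\omega_{C^{[n]}}\simeq\det\bigl(\omega_C^{[n]}\bigr).
\]
It reduces the problem to finding, for each $Z\in C^{[n]}$, a line bundle $M\in\Pic^0(C)$ with $H^1(\cI_Z\otimes\omega_C\otimes M)=0$. We find $M$ by induction on subcurves.

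For the converse, suppose that $n>\nu(C)$. We select a subcurve $D$ that violates the bound by the largest amount per component. All ideals of colength $n$ on $D$ then become stable after twisting by $\omega_C$, so $D^{[n]}$ does map to a fine compactified Jacobian. Next we deform $C$ at the points where $D$ meets the rest of the curve. In the relative Hilbert scheme of this deformation, the normal bundle of $D^{[n]}$ is a sum of copies of $\cO(-1)$ on each fiber of the Abel map. This gives a semiorthogonal decomposition of the total space, which restricts to $C^{[n]}$.

Some cases were known. For $n=1$, indecomposability results for reducible curves, including semistable curves and Kodaira fibers, are due to L\'opez Mart\'in and Sancho de Salas \cite{LS} and to Kuznetsov and Shinder \cite{KS}. The decomposition attached to a rational tail is in \cite[Proposition~6.15]{KSabs}. For integral curves and $n\ge g$, decompositions were constructed by Jiang \cite{Jiang}, extending work of Toda \cite{Toda}. Our choice of $D$ is suggested by wall-crossing for stable pairs, which Toda \cite{TodaDT} has categorified for reduced curve classes on complex local surfaces. The final computation is modeled on the one of Bondal and Orlov for standard flips \cite{BO}.

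Reducedness cannot simply be omitted from Theorem~\ref{thm:sharp}: Example~\ref{ex:ribbon} is a non-reduced curve for which (i) holds while (iii) and (v) fail. We do not determine the exact range of indecomposability for non-reduced curves, and we do not treat non-planar singularities.

\section{Hilbert schemes as zero loci}\label{sec:taut}

Let $C$ be a connected locally planar curve of arithmetic genus $g$. Locally $C$ is a divisor on a smooth surface, and its subcurves are the subdivisors. In particular there are finitely many subcurves, and all are Gorenstein. The \emph{residual} $D^c$ of a subcurve $D$ is defined by the annihilator of $\cI_D$. Locally, if $C=V(uv)$ and $D=V(u)$, then $D^c=V(v)$; also $C^c=\varnothing$. Since $\cI_D\otimes\omega_C\simeq\mathcal Hom(\cO_{D^c},\omega_C)=\omega_{D^c}$, we have $\chi(\omega_C|_D)=\chi(\cO_{D^c})-\chi(\cO_C)$. Therefore
\begin{equation}\label{eq:nu2}
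\nu(C)=\min_{D\subseteq C}\chi(\omega_C|_D),
\end{equation}
where $D$ runs over all subcurves. Put
\begin{equation}\label{eq:delta}
\delta(D):=\chi(\cO_D)+\chi(\cO_{D^c})-\chi(\cO_C)=\chi(\cO_D)+\chi(\omega_C|_D).
\end{equation}
The curve $C$ is \emph{numerically connected} if $\delta(D)\ge1$ for all subcurves $D\ne C$. If $C$ is reduced, then $\delta(D)$ is the length of $D\cap D^c$. If $C\subset\bP^2$, then $\delta(D)=\deg D\cdot\deg D^c$. In both cases $C$ is numerically connected.

For a quasi-projective scheme $Y$, let $\pi\colon\cZ\to Y^{[n]}$ be the universal subscheme. For a vector bundle $V$ and a line bundle $L$ on $Y$, set
\[
V^{[n]}=\pi_*(V|_{\cZ}),\qquad L^{(n)}=\Nm_\pi(L|_{\cZ}),\qquad\Delta=\det\cO^{[n]}.
\]
These constructions commute with restriction to Hilbert schemes of closed subschemes of $Y$. For any vector bundle $\mathcal V$ on $\cZ$ there is the standard norm formula
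\begin{equation}\label{eq:norm}
\det\pi_*\mathcal V\simeq\Nm_\pi(\det\mathcal V)\otimes\Delta^{\rk\mathcal V}.
\end{equation}

We use three classical facts, all valid in any characteristic. The scheme $\Hilb^n(\bA^2)$ is smooth of relative dimension $2n$ over $\mathbb Z$ \cite[\S2]{Fogarty}. The Hilbert schemes of points of a connected projective $k$-scheme are connected \cite[\S2]{Fogarty}. The length-$r$ subschemes of $\bA^2$ supported at a given point form a family of dimension $r-1$ \cite{Briancon,Premet}.

The formula for $\omega_{C^{[n]}}$ below follows from adjunction when $C$ lies on a smooth surface. We do not assume that such a surface exists, so we use another ambient space. Let $P=\bP^m$ with $m\geq 2$, and let $H\subseteq P^{[n]}$ be the open set of subschemes whose tangent spaces have dimension at most two.

\begin{lemma}\label{lem:ambient}
The scheme $H$ is smooth of dimension $nm$, and $\omega_H\simeq\omega_P^{(n)}\otimes\Delta^{2-m}$.
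\end{lemma}

\begin{proof}
Given $Z\in H$, choose an affine chart containing $Z$ and a linear projection $\bA^m\to\bA^2$ that embeds $Z$. The subschemes of $\bA^m$ embedded by this projection form an open neighborhood of $Z$. This neighborhood is the total space of $(\cO^{[n]})^{\oplus(m-2)}$ over $\Hilb^n(\bA^2)$, which proves the first assertion.

The subschemes of $\bA^2$ supported at exactly $s$ points form a locus of dimension $2s+(n-s)$. A subscheme which is not a local complete intersection has $s\le n-2$. Such subschemes thus have codimension at least two in $H$, and we may discard them when computing $\omega_H$.

On the remaining open set, $\cZ\subset P\times H$ has a normal bundle $\cN_{\cZ}$ of rank $m$, and
\[
T_H\simeq\pi_*\cN_{\cZ},\qquad
\omega_\pi\simeq\omega_P|_{\cZ}\otimes\det\cN_{\cZ},\qquad
\pi_*\omega_\pi\simeq(\cO^{[n]})^\vee.
\]
By \eqref{eq:norm}, the last isomorphism gives $\Nm_\pi(\omega_\pi)\simeq\Delta^{-2}$. The first two then give $\det T_H\simeq(\omega_P^{(n)})^{-1}\otimes\Delta^{m-2}$.
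\end{proof}

Over a noetherian base $S$, the chart and the projection can be chosen \'etale locally on $S$. Hence the analogous open set $H_S\subseteq\Hilb^n(\bP^m_S/S)$ is smooth over $S$.

\begin{proposition}\label{prop:canonical}
Embed $C$ in $P$, with normal bundle $\cN_C$. Then $C^{[n]}$ is connected of pure dimension $n$, it is regularly embedded in $H$ with normal bundle $\cN_C^{[n]}$, and
\begin{equation}\label{eq:canonical}
\omega_{C^{[n]}}\simeq\omega_C^{(n)}\otimes\Delta\simeq\det\bigl(\omega_C^{[n]}\bigr).
\end{equation}
If $\sC\subset\bP^m_S$ is a flat family of locally planar curves over a noetherian scheme, then $\Hilb^n(\sC/S)$ is flat over $S$ and regularly embedded in $H_S$, with normal bundle $\cN_{\sC}^{[n]}$.
\end{proposition}

\begin{proof}
Write $X=C^{[n]}$. The subschemes of $C$ supported at $s$ points form a locus of dimension at most $s+(n-s)$, so $\dim X\le n$. Near any finite set, the ideal of $C$ in $P$ is generated by $m-1$ functions. Their coordinates in a local basis of $\cO^{[n]}$ are $n(m-1)$ equations for $X$ in $H$. By the dimension bound, these equations form a regular sequence.

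Let $\cI_X\subset\cO_H$ be the ideal of $X$. Restricting equations of $C$ to the universal subscheme gives a map $\cN_C^\vee|_{\cZ}\to\pi^*(\cI_X/\cI_X^2)$ over $X$. Equivalently, it gives a map $(\cN_C^{[n]})^\vee\to\cI_X/\cI_X^2$. This map sends a local basis to the equations just described, so it is an isomorphism. Adjunction, Lemma~\ref{lem:ambient} and \eqref{eq:norm} now give
\[
\omega_X\simeq\omega_P^{(n)}\otimes\Delta^{2-m}\otimes(\det\cN_C)^{(n)}\otimes\Delta^{m-1}\simeq\omega_C^{(n)}\otimes\Delta.
\]

In a family, the $n(m-1)$ equations form a regular sequence on every fiber of $H_S\to S$. Hence they form a regular sequence with $S$-flat quotient. The normal bundle is identified as before.
\end{proof}

The next lemma replaces \cite[Lemma~2.2]{JL}. It is related to Beauville's vanishing lemma for nodal curves \cite[\S2]{Beauville}. The proof combines two familiar devices: factoring a map to $\omega_C$ through a subcurve, as in \cite{CFHR}, and differentiating cohomology along $\Pic^0$, as in \cite{GL}.

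\begin{lemma}\label{lem:vanishing}
If $Z\subset C$ has length $n\le\nu(C)$, then $H^1(C,\cI_Z\otimes\omega_C\otimes M)=0$ for general $M\in\Pic^0(C)(k)$.
\end{lemma}

\begin{proof}
The group $\Pic^0(C)$ is smooth and irreducible, with tangent space $H^1(\cO_C)$. A universal line bundle exists \'etale locally on it \cite[Chapter~8]{BLR}.

For a subcurve $D$, let $G_D$ be the image of $\cI_Z\otimes\omega_C$ in $\omega_C|_D$. It has colength at most $n$, so $\chi(G_D)\ge0$ by \eqref{eq:nu2}. We show, by induction on $D$ with respect to inclusion, that $H^1(G_D\otimes M)=0$ for general $M$. The case $D=C$ is the lemma.

Choose $M$ so general that $h^1(G_D\otimes M)$ is minimal and that the vanishing holds for all smaller subcurves. Put $F=G_D\otimes M$, and suppose that $H^1(F)\ne0$. By duality there is a nonzero map $\varphi\colon F\to\omega_C$. Its image is a pure quotient of $F$. A pure quotient is determined by its stalks at the generic points, where $F$ is cyclic. So the image is isomorphic to $G_{D_1}\otimes M$ for some subcurve $D_1\subseteq D$. By duality again $H^1(G_{D_1}\otimes M)\ne0$. Hence $D_1=D$, and $\varphi$ is injective.

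Since $\chi(F)\ge0$ and $h^1(F)>0$, there is a nonzero section $s\in H^0(F)$. \'Etale locally near $M$, the cohomology of the twists of $G_D$ is computed by a matrix of functions. By minimality its rank is constant near $M$. The base is smooth, so $s$ extends along every first-order deformation of $M$. In other words, $\xi\cup s=0$ in $H^1(F)$ for all $\xi\in H^1(\cO_C)$. Then $\xi\cup\varphi(s)=0$ for all $\xi$, and Serre duality gives $\varphi(s)=0$. This contradicts the injectivity of $\varphi$.
\end{proof}

\section{Determinantal sections and indecomposability}\label{sec:indec}

We use the following theorem of Kuznetsov and Shinder \cite[Corollary~6.6]{KS}: for a projective scheme $X$ over a perfect field,
\begin{equation}\label{eq:KS}
\Perf(X)\text{ is indecomposable}\iff\Db(X)\text{ is indecomposable}.
\end{equation}

For integral $X$, the next criterion is \cite[Proposition~3.1]{JL}, which builds on \cite{KO,Lin,Spence}. For the untwisted base locus on arbitrary schemes, see \cite{LS}. We need the twisted version on reducible and non-reduced schemes, so we include a proof. It applies the Kawatani--Okawa argument to line bundles in place of points.

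\begin{proposition}\label{prop:criterion}
Let $X$ be a connected projective Gorenstein $k$-scheme with $\PBs|\omega_X|=\varnothing$. Then $\Perf(X)$ and $\Db(X)$ are indecomposable.
\end{proposition}

\begin{proof}
Let $d=\dim X$ and suppose that $\Perf(X)=\langle\cA,\cB\rangle$. Projecting a classical generator of $\Perf(X)$ \cite[Theorem~3.1.1]{BVdB} gives thick generators $P_\cA$ and $P_\cB$ of the two components. Consider
\[
\Sigma=\{L:\cA\otimes L\subseteq\cA\}=\{L:\RHom(P_\cB,P_\cA\otimes L)=0\}\subseteq\Pic^0(X)(k).
\]
By the first description, $\Sigma$ contains $\cO_X$ and is closed under products. By the second, and semicontinuity applied to an \'etale-local universal bundle, $\Sigma$ is open. Every element of a connected algebraic group is a product of two elements of any given nonempty open set. We thus recover the rigidity theorem of \cite{KO}:
\begin{equation}\label{eq:rigid}
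\cA\otimes L\subseteq\cA\qquad\text{for all }L\in\Pic^0(X)(k).
\end{equation}

Let $N$ be any line bundle on $X$, with decomposition triangle
\[
B\to N\to A\xrightarrow{f}B[1].
\]
For a closed point $x$, choose $L\in\Pic^0(X)(k)$ and $s\in H^0(\omega_X\otimes L)$ with $s(x)\ne0$. The composite of $f$ with multiplication by $s$ lies in
\[
\Hom(A,B\otimes\omega_X\otimes L[1])\simeq\Hom(B,A\otimes L^{-1}[d-1])^\vee,
\]
which is zero by \eqref{eq:rigid}. Since $s$ is invertible at $x$, the map $f$ vanishes over $\cO_{X,x}$, and $N_x\simeq A_x\oplus B_x$. The endomorphism ring of $N_x$ is local, so exactly one of $A_x$ and $B_x$ is nonzero. The supports of $A$ and $B$ are therefore disjoint closed sets covering $X$. As $X$ is connected, $N$ belongs to $\cA$ or to $\cB$.

Fix an ample line bundle $\cO(1)$. For $j\gg i$, both $\Hom(\cO(i),\cO(j))$ and
\[
\Ext^d(\cO(j),\cO(i))\simeq H^0(\omega_X(j-i))^\vee
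\]
are nonzero, so $\cO(i)$ and $\cO(j)$ lie in the same component. Thus one component contains all the $\cO(i)$. These generate $\Perf(X)$, so the other component is zero. The assertion for $\Db(X)$ follows from \eqref{eq:KS}.
\end{proof}

\begin{proposition}\label{prop:pbs}
If $C$ is a connected locally planar curve and $1\le n\le\nu(C)$, then $\PBs|\omega_{C^{[n]}}|=\varnothing$.
\end{proposition}

\begin{proof}
Given $Z\in C^{[n]}$, choose $M$ as in Lemma~\ref{lem:vanishing}. Then
\[
H^0(C,\omega_C\otimes M)\to H^0\bigl(Z,(\omega_C\otimes M)|_Z\bigr)
\]
is surjective. So $(\omega_C\otimes M)^{[n]}$ has $n$ global sections that form a basis of its fiber at $Z$. Their wedge product does not vanish at $Z$. By \eqref{eq:norm} and \eqref{eq:canonical}, it is a section of
\[
\det\bigl((\omega_C\otimes M)^{[n]}\bigr)\simeq\omega_{C^{[n]}}\otimes M^{(n)}.
\]
The norm commutes with base change, so $M\mapsto M^{(n)}$ is a homomorphism of Picard schemes. Hence $M^{(n)}\in\Pic^0(C^{[n]})(k)$.
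\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:canonical}, $C^{[n]}$ is connected and Gorenstein. Apply Propositions~\ref{prop:criterion} and~\ref{prop:pbs}.
\end{proof}

\section{Extremal subcurves and decompositions}\label{sec:converse}

In this section $C$ is a numerically connected locally planar curve, $X=C^{[n]}$ with $n\geq1$, and condition (v) of Theorem~\ref{thm:sharp} fails. That is, $n>\nu(C)$, and we exclude the case $n=1$, $\omega_C\simeq\cO_C$.

For a coherent sheaf $F$ on $C$, let $\ell(F)$ be the sum of its lengths at the generic points. For a subcurve $D$, put
\[
\ell(D)=\ell(\cO_D),\qquad e(D)=n-\chi(\omega_C|_D).
\]
Among the subcurves that maximize $e(D)/\ell(D)$, fix one, $D$, which is minimal for inclusion. We allow $D=C$. Write
\[
e=e(D),\qquad\delta=\delta(D),\qquad W=D^{[n]}\subseteq X.
\]
By \eqref{eq:nu2} we have $e\ge1$.

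For $Z\in W$, let $G_Z=\cI_{Z/D}\otimes\omega_C|_D$, so that $\chi(G_Z)=-e$. For a subcurve $D_1\subsetneq D$, the corresponding pure quotient $(G_Z)_{D_1}$ is the image of $G_Z$ in $\omega_C|_{D_1}$. The choice of $D$ gives
\begin{equation}\label{eq:stable}
\chi\bigl((G_Z)_{D_1}\bigr)\ge-e(D_1)>-e\,\frac{\ell(D_1)}{\ell(D)}.
\end{equation}
So every $G_Z$ is stable for the slope $\chi/\ell$. Duality on $D$ and \eqref{eq:delta} give
\begin{equation}\label{eq:hom}
\dim\Hom(G_Z,\omega_C|_D)=h^1(\cI_{Z/D}\otimes\omega_D)=e+\delta+h^0(\cI_{Z/D}\otimes\omega_D).
\end{equation}

\begin{lemma}\label{lem:line}
There are $Z\in W$ and a morphism $\lambda\colon\bP^1\to W$ along which the universal ideal pulls back to $\cI_{Z/D}\boxtimes\cO(-1)$. Moreover, $\deg\lambda^*\omega_X=-e$. In particular $\omega_X$ is not nef.
\end{lemma}

\begin{proof}
We first find $Z$ for which the number \eqref{eq:hom} is at least two. Any $Z$ will do unless $e=1$ and $\delta=0$. In that case $D=C$ and $n=g$. Since $g\ge1$, there is a nonzero section of $\omega_C$. Its zero scheme is either one-dimensional or finite of length $2g-2$. In the finite case $g\ge2$, because we have excluded $n=1$, $\omega_C\simeq\cO_C$. So the zero scheme always contains a subscheme $Z$ of length $g$, and then $h^0(\cI_Z\otimes\omega_C)\ge1$.

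Take a pencil of maps $\varphi_t\colon G_Z\to\omega_C|_D$ containing the inclusion, and view it as a map
\[
\varphi\colon G_Z\boxtimes\cO(-1)\to\omega_C|_D\boxtimes\cO
\]
on $D\times\bP^1$. For general $t$ the map $\varphi_t$ is injective, with cokernel of length $n$. The resulting rational map to $W$ extends to a morphism $\lambda\colon\bP^1\to W$. The composite of $\varphi$ with the flat quotient defined by $\lambda$ vanishes over a dense open subset of $\bP^1$, hence everywhere. So each $\varphi_t$ factors through a nonzero map $G_Z\to G_{\lambda(t)}$. This map is an isomorphism, since both sheaves are stable of the same slope. The first assertion follows.

Consequently, in $K_0(\bP^1)$,
\[
[\lambda^*\omega_C^{[n]}]=\chi(\omega_C|_D)\,[\cO]-\chi(G_Z)\,[\cO(-1)].
\]
This class has degree $\chi(G_Z)=-e$, and we conclude by \eqref{eq:canonical}.
\end{proof}

\emph{For the rest of this section, $C$ is reduced.} The curve $D$ is connected, because the sheaves $G_Z$ are stable.

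We recall the facts we need about fine compactified Jacobians \cite{Esteves}, \cite[Theorem~A]{MRV}. Assign a rational weight to each component of $D$, and let $q_{D_1}$ be the sum of the weights in a subcurve $D_1$. Assume that $q_D\in\mathbb Z$ and that $q_{D_1}\notin\mathbb Z$ for $D_1\subsetneq D$. Consider the rank-one torsion-free sheaves $G$ on $D$ with $\chi(G)=q_D$ and $\chi(G_{D_1})>q_{D_1}$ for all $D_1\subsetneq D$, where $G_{D_1}$ is $G|_{D_1}$ modulo torsion. They have a projective moduli scheme $\Jbar$ with a universal sheaf $\cG$. Since $D$ is locally planar, $\Jbar$ is a connected local complete intersection of pure dimension $p_a(D)$.

We take for the weights a small general perturbation of the constant weight $-e/\ell(D)$, keeping $q_D=-e$. By \eqref{eq:stable}, every $G_Z$ lies in $\Jbar$. We obtain an Abel map
\[
a\colon W\to\Jbar,\qquad Z\mapsto G_Z.
\]
Put $\cI=\cG\otimes\omega_C^{-1}$. Define the line bundle $\cO_W(1)$ by writing the universal ideal on $D\times W$ as
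\begin{equation}\label{eq:universal}
\cI_W\simeq(1\times a)^*\cI\otimes\cO_W(-1).
\end{equation}
Below, $p$ denotes either of the projections $D\times\Jbar\to\Jbar$ and $D\times W\to W$.

\begin{lemma}\label{lem:abel}
The functor $Ra_*$ preserves perfect complexes. Moreover,
\[
Ra_*\cO_W\simeq\cO_{\Jbar},\qquad Ra_*\cO_W(-j)=0\quad\text{for }1\le j\le e+\delta-1.
\]
\end{lemma}

\begin{proof}
Represent $Rp_*(\cI\otimes\omega_D)$ by a complex of vector bundles $K^0\to K^1$ on $\Jbar$, of ranks $r_0$ and $r_1$. By \eqref{eq:hom},
\[
r_1-r_0=e+\delta=n+1-p_a(D)>0.
\]
Let $\bP(K^1)$ be the bundle of rank-one quotients, and let $W'\subseteq\bP(K^1)$ be the zero scheme of $K^0\to\cO(1)$. As in \cite[\S5]{AK}, relative duality shows that $W'$ parametrizes sheaves $G\in\Jbar$ together with a nonzero map $G\to\omega_C|_D$ up to scalar. A fiberwise injective map has flat cokernel, so $W$ is the open subscheme of $W'$ where the map is injective. Under this identification $\cO(1)$ restricts to $\cO_W(1)$.

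The scheme $W$ is proper, so it is also closed in $W'$. The fibers of $W'\to\Jbar$ are nonempty projective spaces and $\Jbar$ is connected, so $W'$ is connected. Hence $W=W'$.

The scheme $\bP(K^1)$ is Cohen--Macaulay of pure dimension $p_a(D)+r_1-1=n+r_0$. Since $\dim W=n$ by Proposition~\ref{prop:canonical}, the section defining $W$ is regular. This proves the first assertion. It also shows that $\cO_W(-j)$ has a Koszul resolution with terms
\[
\textstyle\bigwedge^tK^0\otimes\cO(-t-j),\qquad0\le t\le r_0.
\]
For $0\le j\le e+\delta-1$ we have $0\le t+j\le r_1-1$. So all these terms have zero derived direct image on $\Jbar$, except the term $\cO$ with $t=j=0$.
\end{proof}

When $D\ne C$, the sheaf $\cO_W$ is not a perfect complex on $X$. We remedy this by deforming $C$.

\begin{proposition}\label{prop:normal}
There are a smooth affine variety $U$, a point $0\in U$, and a flat projective morphism $\sX\to U$ with $\sX_0=X$, such that the inclusion $i\colon W\hookrightarrow\sX$ is a regular embedding with
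\[
\cN_{W/\sX}\simeq a^*V\otimes\cO_W(-1)
\]
for a vector bundle $V$ of rank $\delta$ on $\Jbar$.
\end{proposition}

\begin{proof}
If $D=C$, take $U$ to be a point. Assume that $D\neq C$.

\emph{Step 1: the deformation.} Embed $C$ in $P=\bP^m$ so that $H^1(\cO_C(1))=0$. Near a point of $D$ we can write $C=V(uv,x_3,\dots,x_m)$ and $D=V(u,x_3,\dots,x_m)$. The natural map of normal bundles
\[
\alpha\colon\cN_D\to\cN_C|_D
\]
is then $\operatorname{diag}(v,1,\dots,1)$. As $C$ is reduced, $v$ is a nonzerodivisor on $D$. So $\alpha$ is injective, and its cokernel $Q$ is isomorphic to $\cO_{D\cap D^c}$, which has length $\delta$.

The composite $\cO_C(1)^{\oplus(m+1)}\to T_P|_C\to\cN_C$ is surjective at smooth points of $C$. Hence every coherent subsheaf of $\cN_C$ containing its image has vanishing $H^1$. This applies to $\cN_C$ itself. It also applies to the kernel of $\cN_C\to Q$, because $T_P|_D\to\cN_C|_D$ factors through $\alpha$. Therefore the Hilbert scheme of $P$ is smooth at $[C]$, and $H^0(\cN_C)\to H^0(Q)$ is surjective.

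Choose a smooth affine locally closed subvariety $U$ of this Hilbert scheme through $0=[C]$ whose tangent space $E\subseteq H^0(\cN_C)$ maps isomorphically onto $H^0(Q)$. After shrinking $U$, all fibers of the family $\sC\subset P\times U$ are locally planar curves. Set $\sX=\Hilb^n(\sC/U)$. It is flat over $U$ by Proposition~\ref{prop:canonical}.

\emph{Step 2: the embedding is regular.} By the same proposition, both $W=W\times\{0\}$ and $\sX$ are regularly embedded in $H\times U$. The inclusion $W\subset\sX$ induces a map of normal bundles on $W$,
\[
\theta\colon\cN_D^{[n]}\oplus(E\otimes\cO_W)\longrightarrow\cN_C^{[n]}|_W.
\]
To compute it, let $f_l$ be local equations of $D$ and let $t_r$ be parameters of $U$ at $0$. Write local equations of $\sC$ as
\[
F_j=\sum_l c_{jl}f_l+\sum_r t_rh_{jr},
\]
with $c_{jl}$ local functions on $P$. The matrix $(c_{jl})$ represents $\alpha$. Up to a common sign, the vectors $(h_{jr})_j$ represent the normal vector fields in $E$. Restrict these identities to the universal subscheme and take coordinates in a basis of $\cO^{[n]}$. This shows that $\theta$ equals $\alpha^{[n]}$ on the first summand and, up to sign, the evaluation of sections on the second.

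At a point $Z\in W$, the cokernel of $\alpha^{[n]}$ is $H^0(Q|_Z)$, a quotient of $H^0(Q)\simeq E$. So $\theta$ is surjective. The local equations of $\sX$ are therefore part of a minimal system of generators of the ideal of $W$ in $H\times U$. Such a system is a regular sequence. Thus $i$ is a regular embedding, with normal bundle $\ker\theta$ of rank $\delta$.

\emph{Step 3: the normal bundle.} Let $Q^\bullet=[\cN_D\to\cN_C|_D]$, in degrees $-1$ and $0$, be the resolution of $Q$ given by $\alpha$. Tensor the sequence $0\to\cI_W\to\cO_{D\times W}\to\cO_{\cZ}\to0$ with $Q^\bullet$ and push forward to $W$. We obtain a triangle
\[
Rp_*(\cI_W\otimes Q^\bullet)\to H^0(Q)\otimes\cO_W\to\bigl[\cN_D^{[n]}\to\cN_C^{[n]}|_W\bigr].
\]
The sections in $E$ lift those of $Q$ to $\cN_C|_D$, so the second arrow is represented by their evaluation. The first term is therefore $\ker\theta$. By \eqref{eq:universal} and base change, this term is also $La^*V\otimes\cO_W(-1)$, where
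\[
V=Rp_*(\cI\otimes Q^\bullet)\in\Perf(\Jbar).
\]
For a torsion-free sheaf $I$ on $D$, the complex $I\otimes Q^\bullet$ is quasi-isomorphic to a sheaf of finite length in degree zero. All derived fibers of $V$ are thus concentrated in degree zero, and $V$ is a vector bundle.
\end{proof}

\begin{proposition}\label{prop:sod}
There is a semiorthogonal decomposition
\[
\Perf(X)=\langle\cA,\cB_0,\dots,\cB_{e-1}\rangle
\]
in which each $\cB_j$ is nonzero and consists of complexes supported on $W$. It is nontrivial.
\end{proposition}

\begin{proof}
All functors in this proof are derived. For $0\le j\le e-1$, define
\[
\Phi_j\colon\Perf(\Jbar)\to\Perf(\sX),\qquad F\mapsto i_*\bigl(a^*F\otimes\cO_W(j)\bigr).
\]
Since $i$ is a regular embedding, both $i_*$ and $i^!$ preserve perfect complexes. By Lemma~\ref{lem:abel}, $\Phi_j$ therefore has the right adjoint $\Psi_j=a_*(i^!(-)\otimes\cO_W(-j))$ on perfect complexes.

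Let $F$ be a vector bundle on $\Jbar$ and let $0\le j\le j'\le e-1$. For a vector bundle $F'$ on $W$, the Koszul resolution gives $\mathcal H^t(i^!i_*F')\simeq F'\otimes\bigwedge^t\cN_{W/\sX}$. By Proposition~\ref{prop:normal}, the cohomology sheaves of $i^!\Phi_j(F)\otimes\cO_W(-j')$ are thus
\[
\textstyle a^*\bigl(F\otimes\bigwedge^tV\bigr)\otimes\cO_W\bigl(-(j'-j+t)\bigr),\qquad0\le t\le\delta.
\]
Here $0\le j'-j+t\le e+\delta-1$. By Lemma~\ref{lem:abel}, $a_*$ kills all of these except the one with $j=j'$ and $t=0$. It follows that the unit $F\to\Psi_j\Phi_j(F)$ is an isomorphism, and that $\Psi_{j'}\Phi_j(F)=0$ for $j<j'$. Vector bundles generate $\Perf(\Jbar)$, so both statements hold for all perfect $F$. We obtain
\begin{equation}\label{eq:total}
\Perf(\sX)=\bigl\langle\cA',\Phi_0\Perf(\Jbar),\dots,\Phi_{e-1}\Perf(\Jbar)\bigr\rangle,
\end{equation}
where $\cA'$ is the right orthogonal of the other components.

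We now restrict along $\iota\colon X\hookrightarrow\sX$, following \cite{Kuznetsov}. Let $\cA,\cB_0,\dots,\cB_{e-1}$ be the thick subcategories generated by the pullbacks of the components of \eqref{eq:total}. The variety $U$ is smooth and affine, and $\sX$ is flat over it. So $\iota_*\cO_X$ lies in the thick subcategory generated by $\cO_{\sX}$, and tensoring with it preserves each component of \eqref{eq:total}. The identity
\[
\Hom(\iota^*F_1,\iota^*F_2)=\Hom(F_1,F_2\otimes\iota_*\cO_X)
\]
then shows that $\cA,\cB_0,\dots,\cB_{e-1}$ are semiorthogonal. The triangulated subcategory they generate is thick, because decomposition triangles are functorial and idempotents split. It contains all powers of an ample line bundle, so it is $\Perf(X)$.

The objects of $\cB_j$ are supported on $W$. The support of $\iota^*\Phi_j(\cO_{\Jbar})$ is all of $W$, so $\cB_j\ne0$. It remains to check that $\cB_0\ne\Perf(X)$. If $D\ne C$, this holds because $W$ is a proper closed subset of $X$. If $D=C$, then $\cB_0=a^*\Perf(\Jbar)$. This category does not contain $\cO_W(1)$: for the morphism $\lambda$ of Lemma~\ref{lem:line}, the composite $a\circ\lambda$ is constant, while $\lambda^*\cO_W(1)$ has degree one.
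\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $C$ first be any numerically connected locally planar curve. Condition (v) implies (iv), by Proposition~\ref{prop:pbs} and the identity $C^{[1]}=C$. If (iv) holds, then for every integral curve in $C^{[n]}$, some algebraically trivial twist of $\omega_{C^{[n]}}$ has a section that does not vanish identically on it. This gives (iii). By Lemma~\ref{lem:line}, (iii) implies (v).

Next, (iv) implies (i) by Proposition~\ref{prop:criterion}, and (i) is equivalent to (ii) by \eqref{eq:KS}. If $C$ is reduced, (i) implies (v) by Proposition~\ref{prop:sod}.
\end{proof}

The last implication can fail for non-reduced curves.

\begin{example}\label{ex:ribbon}
Let $\Gamma$ be a smooth connected curve of genus $h\ge1$, and let $N$ be a line bundle on it of degree $d>2h-2$. Let $R=\operatorname{Spec}_\Gamma(\cO_\Gamma\oplus N)$, with $N$ a square-zero ideal. Then $R$ is a connected locally planar curve, with
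\[
\nu(R)=h-1-d<0,\qquad\deg(\omega_R|_\Gamma)=2h-2-d<0.
\]
Nevertheless $\Perf(R^{[1]})=\Perf(R)$ is indecomposable. This is an instance of a principle of Pirozhkov \cite{Pirozhkov}, and can be checked directly as follows.

There is a finite morphism $f$ from $R$ to the Jacobian $J$ of $\Gamma$. Given $\Perf(R)=\langle\cA,\cB\rangle$, let $P_\cA$ and $P_\cB$ be as in the proof of Proposition~\ref{prop:criterion}. The inclusion \eqref{eq:rigid}, whose proof did not use the base locus, gives
\[
R\Gamma\bigl(J,f_*(P_\cB^\vee\otimes P_\cA)\otimes L\bigr)=0\qquad\text{for all }L\in\Pic^0(J)(k).
\]
By Mukai's equivalence \cite{Mukai}, $f_*(P_\cB^\vee\otimes P_\cA)=0$. As $f$ is finite, the supports of $P_\cA$ and $P_\cB$ are disjoint. They cover the connected curve $R$, so one of them is empty.
\end{example}

\section{Indecomposability in families}\label{sec:relative}

Let $S$ be a connected separated noetherian scheme of finite Krull dimension. For an $S$-scheme $Y$, a semiorthogonal decomposition of $\Perf(Y)$ or $\Db(Y)$ is \emph{$S$-linear} if tensoring with pullbacks from $\Perf(S)$ preserves its components.

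We use the fiberwise criterion of Jiang and Lin \cite[Lemma~4.1]{JL}. Suppose that $Y\to S$ is proper and faithfully flat, and that $\Perf(Y_{\bar s})$ is indecomposable for every geometric point $\bar s$ of $S$. Then every $S$-linear semiorthogonal decomposition of $\Perf(Y)$ is trivial, and so is every $S$-linear semiorthogonal decomposition of $\Db(Y)$ with admissible components.

\begin{theorem}\label{thm:relative}
Let $\sC\to S$ be a flat projective morphism whose geometric fibers are connected locally planar curves, possibly reducible and non-reduced. Suppose that $1\le n\le\nu(\sC_{\bar s})$ for every geometric point $\bar s$. Then every $S$-linear semiorthogonal decomposition of $\Perf(\Hilb^n(\sC/S))$ is trivial. The same holds for $S$-linear decompositions of $\Db(\Hilb^n(\sC/S))$ with admissible components.
\end{theorem}

\begin{proof}
The morphism $\Hilb^n(\sC/S)\to S$ is proper and surjective. It is flat by Proposition~\ref{prop:canonical}, applied locally on $S$. Its geometric fibers are the schemes $\sC_{\bar s}^{[n]}$, so Theorem~\ref{thm:main} verifies the hypothesis of the fiberwise criterion.
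\end{proof}

\end{document}
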